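\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bp}{\bar{\varphi}}
\newcommand{\OP}{P_{\infty}}

\title{Short proofs of two enclosures for self-similar profiles on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden and Chu obtained computer-assisted enclosures of a self-similar profile of the heat equation with absorption and of a non-radial profile of a nonlinear Schr\"odinger equation. We give simpler proofs of both, with the same approximate solutions and the same error bounds. In each problem, the linear part has exactly one negative eigenvalue. The associated Birman--Schwinger operator then has at most one, and the approximate solution itself locates it near $-1$. The linearisation can therefore be inverted by hand, and the heat profile is automatically positive. Apart from rough bounds on the height of a profile, the only numerical input is the size of one finite-dimensional Newton step and of the remaining residual. We take these from the published computation.
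\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Self-similar solutions $\cdot$ A posteriori error bounds $\cdot$ Birman--Schwinger operator $\cdot$ Weighted Sobolev spaces}\\[.2cm]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 35C06 $\cdot$ 35J61 $\cdot$ 65G20 $\cdot$ 65N15}
\end{center}

\section{Introduction}

Self-similar solutions of evolution equations are governed by elliptic problems on the whole space. Shooting and variational arguments establish the existence of many such profiles~\cite{BPT,EK,KW}, but do not say how far a given numerical approximation is from an exact solution.

Computer-assisted proofs, going back to Nakao~\cite{Nakao} and Plum~\cite{Plum}, answer this question by a Newton-type contraction around the approximation. Their main difficulty is to control the inverse of the linearisation. Plum does so through verified eigenvalue bounds. Breden and Chu~\cite{BC}, working in an eigenbasis of
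\[
\cL=-\Delta-\frac{x}{2}\cdot\nabla,
\]
invert a large finite block numerically and then estimate its interaction with all the other modes.

In this work, we show that the two theorems announced in the introduction of~\cite{BC} can be proved without this machinery. The first concerns the equation $\partial_t v=\Delta v-|v|^{2/3}v$ on $\R^2$, which is solved by $t^{-3/2}u(x/\sqrt t)$ whenever
\begin{equation}\label{eq:heat}
G(u):=\cL u-\frac32u+|u|^{2/3}u=0.
\end{equation}
As in~\cite{BC}, we set $\mu(x)=e^{|x|^2/4}/(4\pi)$ and $\|u\|_{H^2(\mu)}=\|\cL u\|_{L^2(\mu)}$.

\begin{thm}[{\cite[Theorem 1]{BC}}]\label{thm:heat}
Let $\bu$ be the radial profile of~\cite[Figure 1]{BC}, whose coefficients accompany that paper. Eq.~\eqref{eq:heat} has a positive radial solution $u^\star\in H^2(\mu)$ with
\[
\|u^\star-\bu\|_{H^2(\mu)}\le 1.6\times10^{-23}.
\]
\end{thm}

The second concerns a profile equation for the defocusing cubic Schr\"odinger equation on $\R^2$,
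\begin{equation}\label{eq:nls}
-\Delta\varphi+\frac{|x|^2}{16}\varphi-\frac54\varphi+\frac12\varphi^3=0.
\end{equation}

\begin{thm}[{\cite[Theorem 2]{BC}}]\label{thm:nls}
Let $\bp$ be the non-radial profile of~\cite[Figure 2]{BC}, whose coefficients accompany that paper. Eq.~\eqref{eq:nls} has a solution $\varphi^\star\in H^2(\R^2)$ with
\[
\|\varphi^\star-\bp\|_{H^2(\R^2)}\le 3.8\times10^{-8}.
\]
\end{thm}

Theorem~\ref{thm:heat} rests on the following criterion, which involves no matrix and is proved without a computer.

\begin{thm}\label{thm:res}
Let $v\in H^2(\mu)$ be radial, with $\|v\|_\infty\le2$, $v(0)\ge1/10$ and $\rho:=\|G(v)\|_{L^2(\mu)}\le10^{-6}$. Eq.~\eqref{eq:heat} has a positive radial solution $u^\star\in H^2(\mu)$ with $\|u^\star-v\|_{H^2(\mu)}\le50\rho$.
\end{thm}

Applied to $\bu$, this already gives Theorem~\ref{thm:heat} with $2\times10^{-21}$ on the right-hand side. We recover the constant $1.6\times 10^{-23}$ by comparing the error with one Newton step.

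\begin{rmk}[Numerical input]
Theorems~\ref{thm:heat} and~\ref{thm:nls} are statements about two stored lists of coefficients, so any proof has to evaluate something on these lists. What we need is stated in~\eqref{eq:data} and~\eqref{eq:data2}. The upper bounds there follow from finite interval computations reported in~\cite{BC}. The two lower bounds only say that the plotted profiles are not close to zero and that $\bu$ has the right sign, and we treat them as part of the description of these profiles. We have neither re-run the code nor evaluated the coefficients ourselves. No lemma or infinite-dimensional estimate of~\cite{BC} is used.
\end{rmk}

\begin{rmk}[Comparison with earlier work]
The proofs in~\cite{BC} are the only previous ones known to us.
\begin{itemize}
\item We dispense with their approximate inverse on the full space and its norm, the bounds $Z^{12}$ and $Z^{21}$ (which require a further integral for every basis function), the tabulated Sobolev constants, the radii polynomials and the interval verification of positivity. In exchange, we use the sign of the nonlinearity and the fact that there is a single negative mode. The method of~\cite{BC} applies much more widely.
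\item Contracting with the exact inverse is Plum's scheme~\cite{Plum}. For a power nonlinearity, a solution is an eigenfunction of a Birman--Schwinger type operator; this fact underlies the analysis of Petviashvili's iteration~\cite{PS,OSSS}. Our contribution is to apply it to the \emph{approximate} solution, in a regime where counting negative directions settles the rest of the spectrum (Lemma~\ref{lem:inv}).
\item Sharpening a coarse a posteriori bound in a second step, and estimating the error by a Newton correction, are ideas from the Gross--Pitaevskii literature; see Dusson and Maday~\cite{DM,DM2}.
\item The positivity argument is the classical one for ground states. Tanaka~\cite{Tanaka} verifies positivity from computed eigenvalue bounds. The gradient estimate in Section~\ref{sec:nls} follows the $P$-function method, as in~\cite{Modica}.
\end{itemize}
\end{rmk}

Section~\ref{sec:prelim} recalls the spectrum of $\cL$ and proves the inversion lemma. Section~\ref{sec:heat} proves Theorems~\ref{thm:res} and~\ref{thm:heat}. Section~\ref{sec:nls}, which is needed only for Theorem~\ref{thm:nls}, treats the Schr\"odinger equation.

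\section{Spectral preliminaries}\label{sec:prelim}

\subsection{The operator $\cL$ on radial functions}

Let $X$ be the space of radial functions in $L^2(\mu)$, with norm $\|\cdot\|$, and let $\cH=X\cap H^2(\mu)$, with norm $\|g\|_{H^2}=\|\cL g\|$. The operator $\cL$ is self-adjoint on $X$ with domain $\cH$, and $\langle\cL g,g\rangle=\|\nabla g\|^2$, see~\cite{EK,Kavian}. With $r=|x|$ and $L_m$ the Laguerre polynomials, the functions $\psi_m=L_m(r^2/4)e^{-r^2/4}$, $m\ge0$, form an orthonormal basis of $X$, and $\cL\psi_m=(m+1)\psi_m$.

Moreover $|\psi_m|\le e^{-r^2/8}$ by~\cite[22.14.12]{AS}. Since $\sum_m(m+1)^{-2}\le4$, the Cauchy--Schwarz inequality shows that every $g\in\cH$ is continuous, and
\begin{equation}\label{eq:emb}
|g(r)|\le2e^{-r^2/8}\|g\|_{H^2},\qquad \|g\|\le\|\nabla g\|\le\|g\|_{H^2}.
\end{equation}
The operator $T=\cL-3/2$ has the simple eigenvalues $-1/2,\,1/2,\,3/2,\dots$, so that
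\begin{equation}\label{eq:T}
\|T^{-1}\|=2,\qquad\|\cL T^{-1}\|=4.
\end{equation}

\subsection{Inverting the linearisation}

\begin{lem}\label{lem:inv}
Let $T$ be a self-adjoint operator on a Hilbert space, with compact inverse and exactly one negative eigenvalue, which is simple. Let $V\ge0$ be bounded and self-adjoint, let $v\in\mathcal D(T)$ satisfy $\rho:=\|Tv+Vv\|<\|Tv\|$, and set
\[
\theta=\frac{\|V\|\,\|T^{-1}\|\,\rho}{\|Tv\|-\rho}.
\]
If $p>1$ and $p(1-\theta)>1$, then $J=T+pV$ is invertible and
\[
J^{-1}=T^{-1}-T^{-1}RT^{-1},\qquad\text{with}\qquad \|R\|\le\frac{p\|V\|}{\min\{1,\;p(1-\theta)-1\}}.
\]
\end{lem}

\begin{proof}
Let $\psi$ span the negative eigenspace of $T$. The compact self-adjoint operator $B=V^{1/2}T^{-1}V^{1/2}$ is nonnegative on $(V^{1/2}\psi)^\perp$, so it has at most one negative eigenvalue. For $y=V^{1/2}v$,
\[
(I+B)y=V^{1/2}T^{-1}(Tv+Vv),\qquad \|V\|^{1/2}\|y\|\ge\|Vv\|\ge\|Tv\|-\rho>0.
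\]
Hence $\|(I+B)y\|\le\theta\|y\|$, and $B$ has an eigenvalue within $\theta<1$ of $-1$. The rest of its spectrum must then be nonnegative. The spectrum of $I+pB$ therefore lies in $(-\infty,1-p(1-\theta)]\cup[1,\infty)$, and
\[
R=pV^{1/2}(I+pB)^{-1}V^{1/2}
\]
satisfies the stated bound. Finally $R+pVT^{-1}R=pV$, which gives $J(T^{-1}-T^{-1}RT^{-1})=I$. Being self-adjoint and onto, $J$ is also injective.
\end{proof}

\section{The heat equation with absorption}\label{sec:heat}

\subsection{Existence and positivity}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We apply Lemma~\ref{lem:inv} with $p=5/3$ and $V=|v|^{2/3}\le1.6$, so that $J=DG(v)$. By~\eqref{eq:emb} and~\eqref{eq:T}, $\|Tv\|\ge v(0)/8\ge1/80$. Thus $\theta\le10^{-3}$, $\|R\|\le4.5$, and
\begin{equation}\label{eq:J}
\|\cL J^{-1}\|\le4(1+2\cdot4.5)=40.
\end{equation}
Set $N(e)=G(v-e)-G(v)+Je$. Then $v-e$ solves~\eqref{eq:heat} if and only if
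\begin{equation}\label{eq:fix}
e=J^{-1}\big(G(v)+N(e)\big).
\end{equation}
On the ball $\|e\|_{H^2}\le50\rho$ of $\cH$ we have $|e|\le100\rho$, whence
\begin{equation}\label{eq:delta}
\frac53\left||v-e|^{2/3}-|v|^{2/3}\right|\le\delta:=\frac53(100\rho)^{2/3}\le\frac1{200}.
\end{equation}
By the mean value theorem, applied pointwise, $\|N(e)-N(e')\|\le\delta\|e-e'\|$ on this ball, and $N(0)=0$. The right-hand side of~\eqref{eq:fix} is thus a $\frac15$-contraction, and it maps the ball to itself since $40\rho+10\rho=50\rho$. Its fixed point $e$ gives a solution $u^\star=v-e$ with $u^\star(0)>0$. By elliptic regularity, $u^\star$ is of class $\mathcal C^2$.

The operator $S=T+|u^\star|^{2/3}$ is at least $1/2$ on $\psi_0^\perp$, so it has at most one eigenvalue below $1/2$, counted with multiplicity. As $Su^\star=0$, its lowest eigenvalue is $0$ and is simple. The quadratic form of $S$ takes the same value at $|u^\star|$ as at $u^\star$, so $|u^\star|$ is a multiple of $u^\star$, and $u^\star\ge0$. A zero of $u^\star$ at some $r>0$ would be a double zero of a nontrivial solution to the linear ODE $Su=0$. Hence $u^\star>0$.
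\end{proof}

\subsection{A bound on the potential}

To sharpen the estimate, we need to know that the linearisation couples low and high modes only weakly. This follows from the equation.

\begin{lem}\label{lem:mult}
Let $u\in\cH$ be a positive solution of~\eqref{eq:heat} and $q^\star=\frac53u^{2/3}-\frac32$. Then $\|q^\star g\|_{H^2}\le3.55\,\|g\|_{H^2}$ for all $g\in\cH$.
\end{lem}

\begin{proof}
The function $u$ is smooth and tends to $0$ at infinity. Let $W=u^{2/3}$, so that $\cL u=(3/2-W)u$. At a global maximum of $u$ we have $\cL u\ge0$, so $W\le3/2$ everywhere. It follows that $(re^{r^2/4}u')'=-re^{r^2/4}\cL u\le0$, and $u$ is nonincreasing.

The function $j=ru'+r^2u/2$ satisfies $j(0)=0$ and $j'=r(W-1/2)u$. Suppose that $j(r_0)<0$. Then $W<1/2$ somewhere in $(0,r_0)$, hence on all of $[r_0,\infty)$. There $ru'\le j\le j(r_0)<0$, which contradicts $u>0$ after integration. So $j\ge0$, and $s=-W'$ satisfies $0\le s\le rW/3$.

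The chain rule gives $\cL W=W(1-\frac23W)+s^2/(2W)$, and therefore
\[
0\le\cL W=\frac{(rs)'}{r}+\frac{rs}{2}\le\frac38+\frac{rs}{6}.
\]
Thus $(rs)'\le\frac r3(\frac98-rs)$, which integrates to $rs\le\frac98(1-e^{-r^2/6})$. This yields $0\le\cL W\le9/16$. Since $1-e^{-\tau}=\int_0^\tau e^{-\sigma}\,\mathrm d\sigma\le\sqrt{\tau/2}$ by the Cauchy--Schwarz inequality, it also yields $s\le9/(8\sqrt{12})<1/3$. Now
\[
\cL(q^\star g)=q^\star\cL g+\tfrac53(\cL W)g-\tfrac{10}3\nabla W\cdot\nabla g,\qquad |q^\star|\le\tfrac32,
\]
and we conclude by~\eqref{eq:emb}, because $\frac32+\frac{15}{16}+\frac{10}9<3.55$.
\end{proof}

\subsection{The numerical input}\label{sec:data}

Let $n=1200$, let $P_n$ be the orthogonal projection onto $\mathrm{Span}\{\psi_m\}_{m=0}^n$, and let $\OP=I-P_n$. Write $J=DG(\bu)=\cL+q$, where $q=\frac53|\bu|^{2/3}-\frac32$. Define the Newton step $h\in\mathrm{Ran}\,P_n$ and the numbers $a,b$ by
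\begin{equation}\label{eq:h}
P_nJh=P_nG(\bu),\qquad a=\|\cL h\|,\qquad b=\|\OP G(\bu)\|.
\end{equation}
Since $\bu$ is the cube of a polynomial times a Gaussian, this involves one finite linear system and integrals of polynomials against Gaussians. The only properties of $\bu\in\cH$ that we use are
\begin{equation}\label{eq:data}
\|\bu\|_\infty\le2,\qquad\bu(0)\ge\frac1{10},\qquad(0.997a)^2+b^2\le Y^2,\quad\text{where } Y=1.592\times10^{-23}.
\end{equation}

The upper bounds are read from~\cite[Sections 4.1 and 4.4]{BC} as follows. There, for a certain matrix $A_n$ acting on $\mathrm{Ran}\,P_n$, interval arithmetic is used to bound
\[
\big(\|A_n\cL^{-1}P_nG(\bu)\|_{H^2}^2+b^2\big)^{1/2},\qquad
\|P_n-A_n\cL^{-1}P_nJP_n\|_{H^2,H^2},\qquad
\frac{\frac32+\frac53\|\bu\|_\infty^{2/3}}{1202}.
\]
The first bound is $1.59179\ldots\times10^{-23}$. The other two are not printed separately, but they are the diagonal entries of a $2\times2$ matrix of spectral norm at most $0.00293$, so both are below $0.003$. The third then gives $\|\bu\|_\infty\le2$. The second shows that $h$ is well defined and that
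\[
\|A_n\cL^{-1}P_nG(\bu)\|_{H^2}=\|A_n\cL^{-1}P_nJh\|_{H^2}\ge0.997a,
\]
so the first gives the last inequality in~\eqref{eq:data}. The off-diagonal entries and their meaning play no role.

The condition $\bu(0)\ge1/10$ belongs to the description of $\bu$ as a positive profile. It is necessary for Theorem~\ref{thm:heat}, with room to spare: a positive solution $u\in\cH$ is nonincreasing and satisfies $\|u^{5/3}\|=\|Tu\|\ge\|u\|/2$, so $u(0)\ge2^{-3/2}$.

\subsection{The sharp enclosure}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
By~\eqref{eq:data}, $|q|\le3/2$. Hence $\|P_nG(\bu)\|\le\|Jh\|\le\frac52a$ and $\rho=\|G(\bu)\|\le4\times10^{-23}$. Theorem~\ref{thm:res} gives a positive solution $u^\star=\bu-e$, and~\eqref{eq:J}--\eqref{eq:delta} hold with $\delta\le10^{-13}$.

We have $|q-q^\star|\le\delta$ by~\eqref{eq:delta}, and $\cL\ge1202$ on $\mathrm{Ran}\,\OP$. Lemma~\ref{lem:mult} therefore yields
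\begin{equation}\label{eq:tail}
\|\OP(qg)\|\le\Big(\frac{3.55}{1202}+\delta\Big)\|g\|_{H^2}\le0.003\,\|g\|_{H^2}\qquad\text{for all }g\in\cH.
\end{equation}
Taking adjoints, and using~\eqref{eq:J} and~\eqref{eq:tail},
\[
\|J^{-1}\OP\|=\|\OP J^{-1}\|=\|\cL^{-1}\OP(I-qJ^{-1})\|\le\frac{1+0.003\cdot40}{1202}\le0.001.
\]

Let $f=G(\bu)-Jh$. By~\eqref{eq:h}, $f=\OP G(\bu)-\OP(qh)$, so $f=\OP f$ and $\|f\|\le b+0.003a$. Eq.~\eqref{eq:fix} reads $e=h+J^{-1}f+J^{-1}N(e)$. Applying $\cL$ and using $\cL J^{-1}f=f-qJ^{-1}f$, we obtain
\[
\cL e=\big[0.997\,\cL h+\OP G(\bu)\big]+\big[0.003\,\cL h-\OP(qh)\big]-qJ^{-1}f+\cL J^{-1}N(e).
\]
Each bracket is an orthogonal sum. The first has norm at most $Y$ by~\eqref{eq:data}, and the second at most $0.003\sqrt2\,a$ by~\eqref{eq:tail}. Thus
\begin{align*}
(1-40\delta)\|e\|_{H^2}&\le Y+0.003\sqrt2\,a+0.0015\,(b+0.003a)\\
&\le Y+0.0043\,(0.997a)+0.0015\,b\\
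&\le1.0046\,Y<1.5994\times10^{-23},
\end{align*}
where the last line uses the Cauchy--Schwarz inequality and~\eqref{eq:data}. As $40\delta\le4\times10^{-12}$, the theorem follows.
\end{proof}

\section{The nonlinear Schr\"odinger equation}\label{sec:nls}

\subsection{Setting and numerical input}

In this section $\|\cdot\|$ is the norm of $L^2(\R^2)$, and $X$ is the subspace of functions odd in $x_1$ and even in $x_2$. Set
\[
K=-\Delta+\tfrac12,\qquad U=\tfrac1{16}|x|^2,\qquad H=K+U,\qquad T=H-\tfrac74,\qquad G(\varphi)=T\varphi+\tfrac12\varphi^3,
\]
so that~\eqref{eq:nls} reads $G(\varphi)=0$. On $X$, the harmonic oscillator $H$ has the eigenvalues $\frac32,\frac52,\dots$, and the first is simple. So $T$ again has exactly one negative mode, with $\|T^{-1}\|=4$ and $\|HT^{-1}\|=6$.

Let $g\in\mathcal D(H)\cap X$. Since $g$ has mean zero on circles centred at the origin, Wirtinger's inequality gives
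\[
\langle-\Delta g,|x|^2g\rangle=\|\nabla(|x|g)\|^2-\|g\|^2\ge\|\partial_\vartheta g\|^2-\|g\|^2\ge0.
\]
Hence $\langle Kg,Ug\rangle\ge0$, so $\|Kg\|\le\|Hg\|$ and $\|(K-U)g\|\le\|Hg\|$. By the Fourier transform, $\|g\|_\infty\le(2\pi)^{-1/2}\|Kg\|$. Together with the spectrum of $H$ and $\|\nabla g\|^2\le\langle(H-\frac12)g,g\rangle$, this gives
\begin{equation}\label{eq:emb2}
\|g\|_\infty\le\tfrac12\|Hg\|,\qquad\|g\|\le\tfrac23\|Hg\|,\qquad\|\nabla g\|\le\tfrac23\|Hg\|.
\end{equation}
The norm in Theorem~\ref{thm:nls} is given by $\|g\|_{H^2(\R^2)}^2=\|D^2g\|^2+\|\nabla g\|^2+\|g\|^2=\|Kg\|^2+\frac34\|g\|^2$. Therefore
\begin{equation}\label{eq:nu}
\|g\|_{H^2(\R^2)}\le\nu(g):=\Big(\|Hg\|^2+\tfrac34\|g\|^2\Big)^{1/2}\le\tfrac2{\sqrt3}\|Hg\|.
\end{equation}

The map $u\mapsto e^{|x|^2/8}u$ conjugates $\cL$ to $H$ and multiplies norms by $\sqrt{4\pi}$. It carries the space used for non-radial solutions in~\cite[Sections 4.5 and 5]{BC} onto $\mathcal D(H)\cap X$. The $5151$ modes retained there are those with eigenvalue at most $101.5$, and we now write $P_n$ for the projection onto them. Let $J=DG(\bp)=H+q$, where $q=\frac32\bp^2-\frac74$, and define $h,a,b$ by~\eqref{eq:h} with $\bp$ and $H$ in place of $\bu$ and $\cL$. We use
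\begin{equation}\label{eq:data2}
\tfrac1{10}\le\|\bp\|_\infty\le2,\qquad(0.959a)^2+b^2\le Y^2,\quad\text{where } Y=2.734\times10^{-8}.
\end{equation}
The upper bounds follow from the last column of~\cite[Table 2]{BC}, as in Section~\ref{sec:data}. In our normalisation, the first of the three quantities is at most $\sqrt{4\pi}\cdot7.71\times10^{-9}<Y$. The other two are at most $0.0407$, and the third now equals $\|q\|_\infty/102.5$. The lower bound in~\eqref{eq:data2} says that the plotted profile is not close to zero; every nonzero solution in $\mathcal D(H)\cap X$ has $\|\varphi\|_\infty^2\ge1/2$.

\subsection{A bound on the potential}

\begin{lem}\label{lem:mult2}
Let $\varphi\in\mathcal D(H)\cap X$ solve~\eqref{eq:nls} and let $Q=\frac32\varphi^2$. Then $Q\le15/4$, and $\|\OP(Qg)\|\le\frac{13.42}{102.5}\|Hg\|$ for all $g\in\mathrm{Ran}\,P_n$.
\end{lem}

\begin{proof}
The domains $\mathcal D(H^k)$, $k\ge1$, of $H$ on $L^2(\R^2)$ are algebras, so $\varphi$ is a Schwartz function by bootstrapping. Let $t=\varphi^2$ and $\Gamma=|\nabla\varphi|^2$. From $\Delta\varphi=(U+\frac t2-\frac54)\varphi$ we get
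\begin{align*}
\tfrac12\Delta t&=\Gamma+t\big(U+\tfrac t2-\tfrac54\big),\\
\tfrac12\Delta\Gamma&\ge\big(U+\tfrac32t-\tfrac54\big)\Gamma+\tfrac18\varphi\,x\cdot\nabla\varphi\ge\big(\tfrac32t-\tfrac54\big)\Gamma-\tfrac1{16}t,
\end{align*}
by completing a square in the last step. The first identity, at a maximum of $t$, gives $t\le5/2$. For $E=\Gamma+\frac54t$ it follows that
\[
\tfrac12\Delta E\ge t\big(\tfrac32E-\tfrac54t-\tfrac{13}8\big)\ge\tfrac32t\big(E-\tfrac{19}6\big).
\]
So $E$ is subharmonic on the bounded open set $\{E>19/6\}$, which is therefore empty.

Using the formula for $\Delta t$ once more,
\[
H(Qg)=Q(K-U)g+mg-6\varphi\nabla\varphi\cdot\nabla g,\qquad\text{where } m=3t\big(\tfrac54-\tfrac t2\big)-3\Gamma.
\]
The bounds on $t$ and $E$ give $-\frac{19}2\le m\le\frac52$ and $6|\varphi||\nabla\varphi|\le19/\sqrt5<\frac{17}2$. Since $\OP g=0$, we may replace $m$ by $m+\frac72\in[-6,6]$ after projecting. By~\eqref{eq:emb2},
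\[
\|H\OP(Qg)\|\le\big(\tfrac{15}4+4+\tfrac{17}3\big)\|Hg\|\le13.42\,\|Hg\|,
\]
and $H\ge102.5$ on $\mathrm{Ran}\,\OP$.
\end{proof}

\subsection{The enclosure}

\begin{proof}[Proof of Theorem~\ref{thm:nls}]
As $|q|\le17/4$, we have $\|Jh\|\le\frac{23}6a$, and so $\rho=\|G(\bp)\|\le4Y\le1.1\times10^{-7}$. Also $\|T\bp\|\ge\|\bp\|_\infty/3\ge1/30$. Lemma~\ref{lem:inv} applies with $p=3$, $V=\bp^2/2\le2$ and $\theta<1/3$. It gives
\[
\|R\|\le\tfrac32\|\bp\|_\infty^2\le6,\qquad\|HJ^{-1}\|\le6(1+4\cdot6)=150.
\]
On the ball $\|He\|\le1.8\times10^{-5}$ we have $\frac32|(\bp-e)^2-\bp^2|\le\delta:=6\times10^{-5}$ by~\eqref{eq:emb2}. The map in~\eqref{eq:fix}, with $v=\bp$, has Lipschitz constant at most $150\cdot\frac23\delta=0.006$ on this ball and preserves it. Its fixed point gives a solution $\varphi^\star=\bp-e$.

By Lemma~\ref{lem:mult2} and the bound $|\frac32\bp^2-Q|\le\delta$, we now have $\|R\|\le3.76$ and $\|\OP(qh)\|\le0.131a$. The function $f=G(\bp)-Jh=\OP G(\bp)-\OP(qh)$ thus satisfies $\|f\|\le b+0.131a$. Write $e=e_0+J^{-1}N(e)$, where by Lemma~\ref{lem:inv}
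\[
e_0=h+J^{-1}f=h+T^{-1}(f-z),\qquad z=RT^{-1}f,\qquad\|z\|\le\frac{3.76}{100.75}\|f\|\le0.0374\|f\|.
\]

The eigenspaces of $H$ are orthogonal for $\nu$. On the one with eigenvalue $\lambda$, the ratio $\nu(T^{-1}g)/\|g\|$ equals $\sqrt{\lambda^2+3/4}\,/\,|\lambda-7/4|$. This is always at most $4\sqrt3$, and at most $1.018$ for $\lambda\ge102.5$. With $\alpha=0.959a$, we obtain
\begin{align*}
\nu(P_ne_0)&\le\tfrac2{\sqrt3}a+4\sqrt3\,\|z\|\le1.24\,\alpha+0.26\,b,\\
\nu(\OP e_0)&\le1.018\,(\|f\|+\|z\|)\le0.15\,\alpha+1.06\,b.
\end{align*}
The matrix $\left(\begin{smallmatrix}1.24&0.26\\0.15&1.06\end{smallmatrix}\right)$ has spectral norm less than $1.376$, so $\nu(e_0)\le1.376\,Y$ by~\eqref{eq:data2}. Finally, $\|e\|\le\nu(e)/\sqrt3$ and~\eqref{eq:nu} give $\nu(J^{-1}N(e))\le\frac2{\sqrt3}\cdot150\,\delta\|e\|\le0.006\,\nu(e)$. Altogether,
\[
\|\varphi^\star-\bp\|_{H^2(\R^2)}\le\nu(e)\le\frac{1.376\,Y}{0.994}<3.8\times10^{-8}.\qedhere
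\]
\end{proof}

\end{document}
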